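\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\nn}{\mathbf n}
\newcommand{\qq}{\mathbf q}
\newcommand{\ve}{\mathbf e}
\newcommand{\es}{e_{\rm s}}
\newcommand{\eS}{e_{\rm S}}

\begin{document}

\title{A short proof of the optimality of stripes and slabs near the ferromagnetic transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising model on $\Z^d$, $d\ge2$, in which a nearest neighbor
ferromagnetic coupling $J$ competes with an antiferromagnetic interaction
$|\xx-\yy|^{-p}$. Giuliani, Lieb and Seiringer proved, for $d=2,3$ and $p>2d$,
that the ratio of the ground state energy to the energy of the best periodic
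striped state tends to $1$ as $J$ increases to the ferromagnetic threshold $J_c$.
We give a short, self-contained proof. It shows that the two energies are equal
for $J$ just below $J_c$, in every dimension and for all $p>d+2$, a fact
previously obtained by considerably longer arguments. We bound the energy of each
lattice line separately and compare the different directions by an elementary
count of corners. No droplets, localization into boxes or compactness arguments
are used.
\end{abstract}

\section{Introduction and main results}

Let $d\ge2$, and let the spins $\sigma_\xx=\pm1$, $\xx\in\Z^d$, interact through
the formal Hamiltonian
\begin{equation}\label{H}
H=-J\sum_{\langle\xx,\yy\rangle}(\sigma_\xx\sigma_\yy-1)
+\sum_{\{\xx,\yy\}}\frac{\sigma_\xx\sigma_\yy-1}{|\xx-\yy|^p}\;.
\end{equation}
Here $\langle\xx,\yy\rangle$ denotes a pair of nearest neighbors,
$\{\xx,\yy\}$ denotes any pair of distinct sites, and $p>d+1$. The first term
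penalizes domain walls and the second rewards them. For a single flat wall the
two effects cancel when $J$ equals
\begin{equation}\label{Jc}
J_c=\sum_{m\ge1}m\,v(m)\;,\qquad\text{where}\quad
v(m)=\sum_{\yy\in\Z^{d-1}}\frac1{(m^2+|\yy|^2)^{p/2}}\;.
\end{equation}
Above $J_c$ the ground states are homogeneous \cite{GLL11}. Below $J_c$ the
natural candidates consist of stripes (slabs, if $d\ge3$) orthogonal to a
coordinate axis, with alternating signs and a common width $h\in\mathbb N$. We
write $\es(h)$ for the energy per site of such a state,
$\eS(J)=\inf_h\es(h)$ for the best value, and $e_0(J)$ for the thermodynamic
limit of the ground state energy per site.

The main theorem of Giuliani, Lieb and Seiringer \cite{GLS} is that, for $d=2,3$
and $p>2d$,
\begin{equation}\label{limit}
\lim_{J\to J_c^-}\frac{e_0(J)}{\eS(J)}=1\;,
\end{equation}
and their proof bounds the error by a power of $J_c-J$. It rewrites the energy in
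terms of droplets, localizes it into boxes, erases the localized droplets that
have corners, and applies reflection positivity in each box. Giuliani and
Seiringer \cite{GS} extended this method to show that optimal stripes are exact
ground states near $J_c$. Goldman and Runa \cite{GR} treated a continuum analogue
by slicing, a rigidity theorem and $\Gamma$-convergence. Adding a new rigidity
argument, a stability estimate and a two-scale decomposition, Daneri and Runa
\cite{DR} obtained exact optimality for $p\ge d+2$, both in the continuum and on
the lattice. For the isotropic Ohta--Kawasaki and Yukawa functionals there is
also a recent, quite different, approach by Fourier comparison \cite{R}.

Our aim is a direct proof of the following statement.

\begin{theorem}\label{thm}
Let $d\ge2$ and $p>d+2$. There is $\varepsilon=\varepsilon(d,p)>0$ such that
\begin{equation}\label{main}
e_0(J)=\eS(J)<0\qquad\text{for all }J\in(J_c-\varepsilon,J_c)\;.
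\end{equation}
\end{theorem}

Since $2d\ge d+2$, this contains Eq.~\eqref{limit} and the error bound of
\cite{GLS}. The proof also yields their conclusions on the cost of corners and on
the appearance of a ground state in a random window; see the end of
Section~\ref{sec3}. The equality \eqref{main} is known from \cite{GS,DR}, and we
do not treat the endpoint $p=d+2$ of \cite{DR}. What is new is the proof, which
relies on no result from the papers just discussed.

The argument has three steps. First, the triangle inequality bounds the energy
from below by the one-dimensional energies of all lattice lines, plus a constant
for each corner. This combines the slicing of \cite{GR} with the observation of
\cite{GLS} that pairs at distance $\sqrt2$ detect corners. Second, the chessboard
estimate of Giuliani, Lebowitz and Lieb \cite{GLL06,GLL07}, of which we include a
short proof, is applied to every line. It assigns to each site $d$ energies, one
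per direction, each at least $\eS$. By itself this gives only $e_0\ge d\,\eS$.
The third step, which is the new one, removes the factor $d$: by sliding a block
of equal spins sideways until it meets a corner, we show that the corners pay
for whatever is gained from using several directions at once.

\section{Lines and corner energies}\label{sec2}

Set $\tau=2(J-J_c)<0$. All we need to know about the size of the striped energies
is that, for a constant $C=C(d,p)>0$,
\begin{equation}\label{stripes}
-\frac{|\tau|}{h}\le\es(h)\le-\frac{|\tau|}{h}+\frac{C}{h^{p-d}}\;;
\end{equation}
see Appendix~\ref{appA}. For $h_0=\lceil(2C/|\tau|)^{1/(p-d-1)}\rceil$ this gives
$\eS\le-|\tau|/(2h_0)<0$. As $\es(h)\to0$ for $h\to\infty$, the infimum $\eS$ is
attained. We put $\es(\infty)=0$ and $R=4dh_0$, so that
\begin{equation}\label{R}
-\frac{d|\tau|}{R}\ge\frac{\eS}2\;,\qquad\qquad\lim_{J\to J_c^-}R|\tau|=0\;.
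\end{equation}
The second property is the only place where $p>d+2$ is used.

We work on the torus $\Lambda=(\Z/L\Z)^d$, and write $\ve_1,\dots,\ve_d$ for the
unit coordinate vectors. Given a configuration $\sigma$ and $\nn\in\Z^d$, let
$N(\nn)$ be the number of $\xx\in\Lambda$ with $\sigma_\xx\ne\sigma_{\xx+\nn}$.
The Hamiltonian \eqref{H} with periodic boundary conditions is
\begin{equation}\label{HL}
H_\Lambda(\sigma)=2J\sum_{i=1}^dN(\ve_i)-\sum_{\nn\ne\mathbf 0}\frac{N(\nn)}{|\nn|^p}\;.
\end{equation}
Because $\sum_{\nn\ne\mathbf0}|\nn|^{1-p}<\infty$, any other boundary condition
changes the energy by $O(L^{d-1})$, uniformly in $\sigma$. Thus
$e_0(J)=\lim_{L\to\infty}\min_\sigma H_\Lambda(\sigma)/|\Lambda|$.

Clearly $N(-\nn)=N(\nn)$ and $N(\nn+\nn')\le N(\nn)+N(\nn')$, and hence
\[
D(\nn):=\sum_{i=1}^dN(n_i\ve_i)-N(\nn)\ge0\;.
\]
For a configuration $\eta$ on the ring $\Z/L\Z$, let $N_\eta(m)$ be the number of
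$x$ with $\eta_x\ne\eta_{x+m}$, and define
\begin{equation}\label{E}
E(\eta)=2JN_\eta(1)-2\sum_{m\ge1}v(m)N_\eta(m)\;.
\end{equation}
Insert $N(\nn)=\sum_iN(n_i\ve_i)-D(\nn)$ into \eqref{HL} and, in the $i$-th term,
sum over the coordinates of $\nn$ other than $n_i$. The result is the identity
\begin{equation}\label{slice}
H_\Lambda(\sigma)=\sum_{\lambda}E(\sigma|_\lambda)
+\sum_{\nn\ne\mathbf0}\frac{D(\nn)}{|\nn|^p}\;,
\end{equation}
where $\lambda$ runs over the $dL^{d-1}$ lines of $\Lambda$ parallel to the
coordinate axes. We estimate the two sums in turn.

A \emph{block} of a non-constant configuration $\eta$ on the ring is a maximal
interval $I$ of equal spins. The chessboard estimate, proved in
Appendix~\ref{appB}, states that
\begin{equation}\label{chess}
E(\eta)\ge\sum_{\text{blocks }I}|I|\,\es(|I|)\;.
\end{equation}
A constant configuration has zero energy and, by convention, no blocks. The
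blocks of $\sigma$ on lines parallel to $\ve_j$ will be called $j$-blocks. Let
$h_j(\xx)$ be the length of the $j$-block containing $\xx$, with
$h_j(\xx)=\infty$ if there is none. By \eqref{chess}, the first sum in
\eqref{slice} is at least $\sum_\xx\sum_j\es(h_j(\xx))$.

For the second sum, call a pair of sites \emph{broken} if its two spins differ.
For $i\ne j$, an $ij$-plaquette is a unit square
\[
P_{ij}(\xx)=\{\xx,\ \xx+\ve_i,\ \xx+\ve_j,\ \xx+\ve_i+\ve_j\}\;.
\]
Up to rotations and a global spin flip, it carries one of four patterns:
\[
\begin{array}{l|cccc}
&\begin{smallmatrix}+&+\\+&+\end{smallmatrix}
&\begin{smallmatrix}+&-\\+&-\end{smallmatrix}
&\begin{smallmatrix}+&-\\+&+\end{smallmatrix}
&\begin{smallmatrix}+&-\\-&+\end{smallmatrix}\\[4pt]\hline
\text{broken sides}&0&2&2&4\\
\text{broken diagonals}&0&2&1&0
\end{array}
\]
In the last two cases we call the plaquette a \emph{corner}. Let $N_{ij}=N_{ji}$
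be the number of $ij$-plaquettes that are corners, and $N_c=\sum_{i<j}N_{ij}$.
Summing the number of broken sides minus the number of broken diagonals over all
$ij$-plaquettes, we find
\[
N_{ij}\le2N(\ve_i)+2N(\ve_j)-N(\ve_i+\ve_j)-N(\ve_i-\ve_j)
=D(\ve_i+\ve_j)+D(\ve_i-\ve_j)\;.
\]
We now keep only the terms with $|\nn|=\sqrt2$ in the last sum of \eqref{slice}.
Since $D(-\nn)=D(\nn)$, we obtain
\begin{equation}\label{lower}
H_\Lambda(\sigma)\ge\sum_{\xx\in\Lambda}\sum_{j=1}^d\es(h_j(\xx))+2^{1-p/2}N_c\;.
\end{equation}

\section{Counting and minimization}\label{sec3}

The geometric input of the proof is the following bound: for $i\ne j$,
\begin{equation}\label{count}
\sum_{\xx:\ h_i(\xx)\le R}\frac1{h_j(\xx)}\le2R\,N_{ij}\;.
\end{equation}
The sites of any one $j$-block contribute at most $1$ to the left side. It is
therefore enough to show that at most $2RN_{ij}$ of the $j$-blocks contain a site
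$\zz$ with $h_i(\zz)\le R$.

Let $I=\{\xx+\ve_j,\dots,\xx+h\ve_j\}$ be a $j$-block. The plaquettes
$P_{ij}(\xx+k\ve_j)$, $0\le k\le h$, form a ladder along $I$, whose rungs are the
pairs $\{\xx+k\ve_j,\ \xx+k\ve_j+\ve_i\}$, $0\le k\le h+1$. Call $I$
\emph{marked} if one of these plaquettes is a corner. A corner $P_{ij}(\yy)$ can
mark only a block containing $\yy$ or $\yy+\ve_j$, so there are at most $2N_{ij}$
marked blocks.

Suppose that $I$ is not marked, so that only the first two patterns of the table
occur in its ladder. The first plaquette has the broken side $\{\xx,\xx+\ve_j\}$,
so its rungs are unbroken. In every plaquette of the ladder the two rungs are
both broken or both unbroken, and hence no rung is broken. This means that
\emph{$I+\ve_i$ is again a $j$-block, with the same sign as $I$}.

Now let $I$ contain a site $\zz$ with $h_i(\zz)\le R$, and keep translating $I$
by $\ve_i$ as long as it is unmarked; see Figure~\ref{fig}. We cannot make $R$
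such steps, since the spins at $\zz,\zz+\ve_i,\dots,\zz+R\ve_i$ are not all
equal. Thus $I=I'-k\ve_i$ for some marked block $I'$ and some $0\le k<R$. This
leaves at most $2RN_{ij}$ possibilities for $I$, and proves \eqref{count}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\filldraw[fill=gray!25] (0,0)--(9,0)--(9,2)--(7,2)--(7,4)--(0,4)--cycle;
\draw[very thick] (1,0) rectangle (2,4);
\draw[very thick,dashed] (6,0) rectangle (7,4);
\draw[->,thick] (2.4,2.5)--(5.6,2.5);
\node at (4,3) {$k\ve_i$};
\node at (1.5,2.5) {$I$};
\node at (6.5,2.5) {$I'$};
\node at (1.5,0.5) {$\zz$};
\fill (7,4) circle (0.15);
\fill (7,2) circle (0.15);
\end{tikzpicture}
\caption{The shaded region consists of equal spins. The block $I$ reaches a
corner (dots) before the site $\zz$, which moves with it, can leave its
$i$-block.}
\label{fig}
\end{figure}

It remains to minimize \eqref{lower} site by site. Let $h(\xx)=\min_ih_i(\xx)$.
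We claim that
\begin{equation}\label{site}
\sum_{j=1}^d\es(h_j(\xx))\ge\frac{\eS+\es(h(\xx))}2
-|\tau|\sum_{i:\ h_i(\xx)\le R}\ \sum_{j\ne i}\frac1{h_j(\xx)}\;.
\end{equation}
Choose $i$ with $h_i(\xx)=h(\xx)$. If $h(\xx)\le R$, the claim follows from
$\es(h_i(\xx))\ge\eS$ and, for $j\ne i$, from the lower bound in
\eqref{stripes}. If $h(\xx)>R$, every term on the left is at least $-|\tau|/R$.
After setting aside half of the $i$-th term, what remains is then at least
$-d|\tau|/R\ge\eS/2$, by \eqref{R}. This proves \eqref{site}.

We insert \eqref{site} into \eqref{lower} and apply \eqref{count} to each ordered
pair $(i,j)$. Since $\sum_{i\ne j}N_{ij}=2N_c$, this gives
\begin{equation}\label{final}
H_\Lambda(\sigma)\ge\eS|\Lambda|+\big(2^{1-p/2}-4R|\tau|\big)N_c
+\frac12\sum_{\xx\in\Lambda}\big[\es(h(\xx))-\eS\big]\;.
\end{equation}
The last sum is non-negative. By \eqref{R}, there is $\varepsilon(d,p)>0$ such
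that the coefficient of $N_c$ is at least $2^{-p/2}$ for
$J_c-\varepsilon<J<J_c$. For these $J$ we have
$H_\Lambda(\sigma)\ge\eS|\Lambda|$ for all $L$ and $\sigma$, and so
$e_0(J)\ge\eS(J)$. The striped states give the opposite inequality, and
Theorem~\ref{thm} is proved.\qed

\medskip

Let us finally read off the structure of the ground states from \eqref{final}.
Fix $J$ as above, and let $\sigma$ be a ground state in a cube of side $L$, with
any boundary condition. Then $H_\Lambda(\sigma)\le\eS|\Lambda|+O(L^{d-1})$. Since
$\es(h)\to0>\eS$, only finitely many widths are optimal, and all other values of
$\es$ exceed $\eS$ by a fixed amount. Hence there are only $O(L^{d-1})$ corners,
and only $O(L^{d-1})$ sites at which $h(\xx)$ is not optimal. A randomly placed
cubic window of side $\ell$ contains neither with probability $1-O(\ell^d/L)$.

In such a window, a broken bond in direction $i$ propagates from plaquette to
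plaquette into a complete flat wall, with constant spins along each of its two
faces. A complete wall in another direction would cut these faces, so in the
window $\sigma$ depends on $x_i$ alone. If the distance from $\xx$ to the boundary
of the window exceeds every optimal width, the optimal value $h(\xx)$ can only be
$h_i(\xx)$. The stripe through $\xx$ therefore has exactly optimal width.

\appendix

\section{Bounds on the energy of the periodic states}\label{appA}

Let $L$ be a multiple of $2h$, let $\eta$ have all its blocks of length $h$, and
put $\sigma_\xx=\eta_{x_1}$. Then $D$ vanishes identically, and only the lines
parallel to $\ve_1$ contribute to \eqref{slice}. Therefore
\begin{equation}\label{periodic}
E(\eta)=L\,\es(h)\;.
\end{equation}
Moreover $0\le N_\eta(m)\le mN_\eta(1)=mL/h$, and $N_\eta(m)=mL/h$ for $m\le h$.
By \eqref{E} and \eqref{Jc},
\[
0\le h\,\es(h)-\tau=2\sum_{m\ge1}v(m)\Big[m-\frac hLN_\eta(m)\Big]
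\le2\sum_{m>h}m\,v(m)\;.
\]
The right side is at most $2\sum_{|\nn|>h}|\nn|^{1-p}\le Ch^{d+1-p}$, which gives
\eqref{stripes}.

\section{Proof of Eq.~(\ref{chess})}\label{appB}

In \cite{GLL06,GLL07} the estimate is derived by repeated reflections. We use
instead Dirichlet bracketing, in the lattice form familiar from the theory of
random Schr\"odinger operators \cite{S}.

We first recall the standard fact (cf.\ \cite{FILS}) that $v$ is a positive
superposition of exponentials. The kernel $G_\mu$ of $(-\Delta+\mu^2)^{-1}$ on
$\mathbb R^d$ is positive, radial, integrable and exponentially decaying, and
$G_\mu(\xx)=\mu^{d-2}G_1(\mu\xx)$. By scaling,
$|\xx|^{-p}=c\int_0^\infty\mu^{p-d+1}G_\mu(\xx)\,d\mu$ for some $c>0$. For
$m\ge1$, the Fourier transform of $\yy\mapsto G_\mu(m,\yy)$ at
$\qq\in\mathbb R^{d-1}$ is $e^{-\omega m}/(2\omega)$, where
$\omega=(\mu^2+|\qq|^2)^{1/2}$. Poisson summation in $\yy$ gives
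\begin{equation}\label{laplace}
v(m)=c\sum_{\qq\in2\pi\Z^{d-1}}\int_0^\infty\mu^{p-d+1}\,
\frac{e^{-\omega m}}{2\omega}\,d\mu=\int e^{-\alpha m}\,\nu(d\alpha)\;,
\end{equation}
with a positive measure $\nu$ on $(0,\infty)$ that does not depend on $m$.

Fix $\alpha>0$ and a non-constant $\eta$, and put $\kappa=2\cosh\alpha-2>0$.
Define two positive definite matrices $A\le B$, acting on real functions on the
ring, by
\begin{align*}
\langle u,Au\rangle&=\sum_x\big[\kappa u_x^2+(u_x-u_{x+1})^2\big]\;,\\
\langle u,Bu\rangle&=\langle u,Au\rangle
+\sum_{x:\ \eta_x\ne\eta_{x+1}}(u_x+u_{x+1})^2\;.
\end{align*}
Since $(a-b)^2+(a+b)^2=2a^2+2b^2$, the matrix $B$ does not couple different
blocks. It is a direct sum $\bigoplus_IB_{|I|}$, where $B_h$ is an $h\times h$
matrix depending only on $h$ and $\alpha$. As $A^{-1}\ge B^{-1}$ and $\eta$ is
constant on each block,
\begin{equation}\label{bracket}
\langle\eta,A^{-1}\eta\rangle\ge\langle\eta,B^{-1}\eta\rangle
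=\sum_I\langle\mathbf1,B_{|I|}^{-1}\mathbf1\rangle\;.
\end{equation}
Equality holds if all blocks have the same length. Indeed, $\eta$ is then odd
under the reflection about the midpoint of any broken bond, and so is
$u=A^{-1}\eta$. Thus $u_x+u_{x+1}=0$ on every broken bond, and $Bu=Au=\eta$.

From $(Au)_x=2u_x\cosh\alpha-u_{x-1}-u_{x+1}$ one checks that
$(A^{-1}u)_x=(2\sinh\alpha)^{-1}\sum_{m\in\Z}e^{-\alpha|m|}u_{x+m}$. Since
$\sum_x\eta_x\eta_{x+m}=L-2N_\eta(m)$, it follows that
\[
-2\sum_{m\ge1}e^{-\alpha m}N_\eta(m)
=\sinh\alpha\,\langle\eta,A^{-1}\eta\rangle-\frac L2\coth\frac\alpha2\;.
\]
We integrate this against $\nu$ and use \eqref{bracket}. As $L=\sum_I|I|$ and
$N_\eta(1)$ is the number of blocks, we get $E(\eta)\ge\sum_If(|I|)$, where
\[
f(h)=2J+\int\Big[\sinh\alpha\,\langle\mathbf1,B_h^{-1}\mathbf1\rangle
-\frac h2\coth\frac\alpha2\Big]\,\nu(d\alpha)
\]
does not depend on $L$ or $\eta$. On a ring whose blocks all have length $h$,
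\eqref{bracket} is an equality for every $\alpha$. This shows that the integral
converges and, by \eqref{periodic}, that $f(h)=h\,\es(h)$. Eq.~\eqref{chess}
follows.

\end{document}
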